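\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{High-SNR Optimality of Hybrid Digital-Analog Codes for Gaussian Source Broadcast\\ with Bandwidth Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broadcast of a parallel Gaussian source over a Gaussian channel whose bandwidth is a fraction $\alpha<1$ of the source bandwidth is considered. The published outer bounds for this problem reduce to the point-to-point bounds. A new outer bound is proved for any number of receivers whose noise variances lie within a factor of two of each other. A hybrid digital-analog code meets it within a factor $1+O(P^{-\alpha})$ at transmit power $P$, which determines the entire distortion region at high signal-to-noise ratio. Plotted against the noise variance, the optimal distortions form the tangent lines of the point-to-point optimal curve. The factor of two cannot be increased. The converse rests on a new entropy inequality.
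\end{abstract}

\section{Introduction}

We consider a transmitter that must convey one Gaussian source to several receivers through a single Gaussian channel. The receivers have different noise levels, and the question is which combinations of mean-squared error (MSE) distortions one encoder can offer them.

If a memoryless source and the channel have equal bandwidths, uncoded transmission is optimal for all receivers at once~\cite{goblick}. For unequal bandwidths the distortion region is unknown; see~\cite{cbg} for a recent statement of the problem. The best published codes combine digital and analog transmission~\cite{svz,mp,rfz,wnc,ppr}. Those of Prabhakaran, Puri, and Ramchandran~\cite{ppr} cover parallel sources and both directions of mismatch.

Much less is known about converses. Reznic, Feder, and Zamir~\cite{rfz} found a non-trivial outer bound for bandwidth expansion, and Tian, Diggavi, and Shamai~\cite{tds} extended it to many receivers. The authors of~\cite{ppr} observed that under bandwidth compression this technique gives only the point-to-point bounds. They singled out the lack of outer bounds as the main obstacle to a solution. Yu, Li, and Li~\cite{yll} later proved that the bound of~\cite{tds} is trivial under compression for any number of receivers. More general converse methods exist~\cite{kc,yll2}, but we know of no published bound that does better in this case.

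This paper gives such a bound and shows that it is tight at high signal-to-noise ratio (SNR). For two receivers and a memoryless source, the result reads as follows.

\begin{thm}\label{thm:intro}
Let a memoryless Gaussian source of variance $\sigma^2$ be sent with power $P$, using $\alpha<1$ channel uses per sample, to receivers with noise variances $N_s<N_w\le 2N_s$. Every achievable distortion pair satisfies
\begin{equation}\label{eq:chord}
(1-\phi)D_s+\phi D_w\ \ge\ \sigma^2\left(\frac{(1-\phi)N_s+\phi N_w}{P+N_w}\right)^{\alpha}
\quad\text{for all }\phi\in[0,1].
\end{equation}
Conversely, for large $P$, every pair satisfying \eqref{eq:chord} becomes achievable when multiplied by a factor $1+O(P^{-\alpha})$ that does not depend on the pair.
\end{thm}

The point-to-point optimal distortion is a concave function of the noise variance. At high SNR, \eqref{eq:chord} says that the chord joining the two receivers' operating points must clear this curve along its whole length. The point-to-point bounds constrain only the two ends of the chord.

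We prove the theorem for parallel sources and any number of receivers. The matching code is the member of the family in~\cite{ppr} that has no private layer for the stronger receivers. The condition $N_w\le2N_s$ is exactly the condition under which such a layer is of no use at high SNR, and without it \eqref{eq:chord} is false. We do not determine the region for more widely spread receivers, nor the exact region at finite SNR.

Section~\ref{sec:setup} sets up the problem and Section~\ref{sec:ach} evaluates the code. Section~\ref{sec:outer} derives the outer bound from two inequalities. The first is elementary, and the second uses the entropy inequality that is our main tool. Section~\ref{sec:special} returns to two receivers and examines the factor of two. The longer proofs are in the appendices.

\section{Problem setup}\label{sec:setup}

The source has $K$ independent components. Component $i$ is independent and identically distributed in time with law $\mathcal N(0,\sigma_i^2)$, where $\sigma_1^2\ge\dots\ge\sigma_K^2>0$. There are $M<K$ sub-channels, and $\alpha=M/K$. For block length $n$, put $k=nK$ and $\ell=nM$. The encoder maps the source block $S\in\R^k$ to an input $X\in\R^\ell$ with $\E\|X\|^2\le\ell P$.

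Receiver $j\in\{1,\dots,L\}$ observes $X$ in white Gaussian noise of variance $N_j$ and forms an estimate $\widehat S_j$. We write $N_s=\min_jN_j>0$ and $N_w=\max_jN_j$ for the noise variances of the {\em strong} and the {\em weak} receiver. A tuple $(D_1,\dots,D_L)$ is {\em achievable} if, for every $\epsilon>0$, some code has $\E\|S-\widehat S_j\|^2\le k(D_j+\epsilon)$ for all $j$. The set of achievable tuples is $\mathcal D(P)$. Define
\[
\bar\sigma^2=\Big(\prod_{i=1}^K\sigma_i^2\Big)^{1/K},\qquad
d(N)=\bar\sigma^2\left(\frac{N}{P+N_w}\right)^{\alpha}.
\]
As $P\to\infty$, $d(N)$ is asymptotic to the point-to-point optimal distortion at noise variance $N$.

Logarithms are natural. We write $J(\cdot)$ for the trace of the Fisher information matrix and $\mmse(U|Y)=\E\|U-\E[U|Y]\|^2$. We use three standard facts, in which $Z$ is a standard Gaussian vector.
\begin{itemize}
\item[(F1)] For $U\in\R^k$, any function $g$, and any $w>0$,
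$h(U|Y)\le\frac k2\log(2\pi w)+\E\|U-g(Y)\|^2/(2w)$.
\item[(F2)] For $V$ independent of $Z$ with finite second moment, $\tau\mapsto h(V+\sqrt\tau Z)$ is concave, with derivative $\frac12J(V+\sqrt\tau Z)$~\cite{costa,villani}.
\item[(F3)] If $Z=\sqrt\phi\,Z_1+\sqrt{1-\phi}\,Z_2$ with $Z_1,Z_2$ independent and standard, then $\operatorname{Var}\E[g(Z)|Z_1]\le\phi\operatorname{Var}g(Z)$ for square-integrable $g$~\cite{gebelein}.
\end{itemize}

\section{An achievable solution}\label{sec:ach}

Consider first $K=2$ and $M=1$. Send the first component uncoded with power $P_1$. Quantize the second, and superpose its bits with the remaining power at a rate that the weak receiver can decode. When $N_w\ll P_1\ll P$, receiver $j$ obtains
\[
D_j\approx\frac12\left(\frac{\sigma_1^2N_j}{P_1}+\frac{\sigma_2^2P_1}{P}\right).
\]
This is affine in $N_j$. Its minimum over $P_1$ at a given noise variance $N$ is $\sigma_1\sigma_2\sqrt{N/P}\approx d(N)$. So varying $P_1$ sweeps out the tangent lines of $d$. The same happens in general.

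\begin{thm}\label{thm:ach}
Let $N_w\le2N_s$ and $\varepsilon=2d(N_w)/\sigma_K^2$. Suppose that $\varepsilon\le1/2$ and $\sigma_1^2N_w\le P\,d(N_w)$, as is the case for all large $P$. Then for each $N\in[N_s,N_w]$ the following distortions are achievable:
\[
D_j=\frac{d(N)}{1-\varepsilon}\left(1-\alpha+\alpha\frac{N_j}{N}\right),\qquad j=1,\dots,L.
\]
\end{thm}

\begin{IEEEproof}
We use the code of \cite[Theorem~4]{ppr} with no private layer. Let $D_0=d(N)/(1-\varepsilon)$. For $i\le M$, send component $i$ uncoded on sub-channel $i$ with power $P_i=\sigma_i^2N/D_0$. Quantize the other components to distortion $D_0$ and send the bits with the remaining power. The hypotheses give $P_i\le P$ and $D_0\le\sigma_K^2$. Every receiver can decode the bits, treating the analog signal as noise, provided
\begin{equation}\label{eq:rate}
\prod_{i>M}\frac{\sigma_i^2}{D_0}\le\prod_{i\le M}\frac{P+N_w}{P_i+N_w}.
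\end{equation}
Since $N_w/P_i\le2D_0/\sigma_K^2\le\varepsilon/(1-\varepsilon)$, we have $P_i+N_w\le P_i/(1-\varepsilon)$. Hence \eqref{eq:rate} holds if $d(N)^K(1-\varepsilon)^{-M}\le D_0^K$, which is true because $M<K$. After removing the digital signal, receiver $j$ estimates component $i\le M$ with MSE at most $\sigma_i^2N_j/P_i=D_0N_j/N$.
\end{IEEEproof}

\section{A matching outer bound}\label{sec:outer}

We begin with two receivers and $0<\Delta\le N_s$, where $\Delta=N_w-N_s$. Fix any code. Distortions depend only on the marginal channels, so we may let the strong receiver observe $V=X+Z_s$ and the weak receiver observe $Y=V+\sqrt\Delta\,Z$. Here $Z_s$ has variance $N_s$, $Z$ is standard, and both are independent of $(S,X)$ and of each other. We may take $kD_s=\mmse(S|V)$ and $kD_w=\mmse(S|Y)$. Fix $\phi\in(0,1)$ and put
\[
N=N_s+\phi\Delta,\qquad D=(1-\phi)D_s+\phi D_w,\qquad \theta=\Delta J(Y)/\ell,
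\]
\[
\cE=h(S)-\frac k2\log(2\pi eD)-h(Y)+\frac\ell2\log(2\pi eN).
\]
We have $h(S)=\frac k2\log(2\pi e\bar\sigma^2)$ and $h(Y)\le\frac\ell2\log(2\pi e(P+N_w))$. Therefore $\cE\le0$ implies $D\ge d(N)$, and our aim is to show that $\cE\le0$.

Let $g(Y)=\E[S|Y]$ and $G=\E[g(Y)|V]$, and define
\[
\omega=\E\|\E[S|V]-G\|^2,\qquad\gamma=\E\|g(Y)-G\|^2 .
\]
The vectors $S-\E[S|V]$, $\E[S|V]-G$, and $G-g(Y)$ are orthogonal. Thus $kD_w=kD_s+\omega+\gamma$, and
\begin{equation}\label{eq:D}
kD=kD_s+\phi\,\omega+\phi\,\gamma .
\end{equation}
The quantity $\omega$ measures the part of the strong receiver's estimate that cannot be obtained by smoothing the weak decoder. A private digital layer, for example, contributes to $\omega$. We give two bounds on $\cE$ in which $\omega$ appears with opposite signs.

\subsection{An intermediate receiver}

Split $Z$ as in (F3), and let $Y_\phi=V+\sqrt{\phi\Delta}\,Z_1$. This is the output of a fictitious receiver with noise variance $N$. Give it the decoder $g_\phi(y)=\E\,g\big(y+\sqrt{(1-\phi)\Delta}\,Z_2\big)$. Then $\E[g_\phi(Y_\phi)|V]=G$. By (F3), applied given $V$, and by \eqref{eq:D},
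\[
\E\|S-g_\phi(Y_\phi)\|^2\le kD_s+\omega+\phi\gamma=kD+(1-\phi)\omega .
\]
Now write $h(S)=h(S|Y_\phi)+I(S;Y_\phi)$. Bound the first term by (F1) with $w=D$. The second is at most $h(Y_\phi)-\frac\ell2\log(2\pi eN)$, and (F2) gives $h(Y_\phi)\le h(Y)-(1-\phi)\ell\theta/2$. We obtain
\begin{equation}\label{eq:first}
\cE\le(1-\phi)\frac{\omega}{2D}-(1-\phi)\frac{\ell\theta}{2}.
\end{equation}
This would finish the proof if $\omega$ were zero. It remains to show that a code must pay for a positive $\omega$.

\subsection{An entropy inequality}

\begin{lem}\label{lem:main}
Let $S\in\R^k$ and $V\in\R^\ell$ be jointly distributed with finite second moments, and let $\Gamma\in\R^k$ be a square-integrable function of $V$. Let $Y=V+\sqrt t\,Z$, where $t>0$ and $Z$ is standard Gaussian and independent of $(S,V)$. Put $\theta=tJ(Y)/\ell$. Then for all $w>0$ and $0<m<1$, with $\nu=(1-m)/m$,
\begin{align}
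m\,h(S|V)+(1-m)h(S)\le{}&\frac k2\log(2\pi w)+\frac{\E\|S-\Gamma\|^2+\nu\,\mmse(\Gamma|Y)}{2w}\notag\\
&+(1-m)I(V;Y)+\frac\ell2\log\big(m+(1-m)\theta\big).\label{eq:main}
\end{align}
\end{lem}

The proof is in Appendix~\ref{app:lemma}. Without its last term, \eqref{eq:main} follows from (F1). That term is never positive, since $\theta\le1$. It is proportional to the channel dimension $\ell$, whatever the source dimension $k$, and this is what makes the lemma effective under compression.

When $S-\Gamma$ is independent white Gaussian noise of variance $w$, the first-order form of \eqref{eq:main} at $m=1$ follows from the concavity of mutual information in a vector of SNRs~\cite{pp}. In our problem the error $S-\Gamma$ is controlled by the code and is arbitrary. To handle it we combine three ideas from elsewhere:
\begin{itemize}
\item second derivatives of entropy along the heat flow~\cite{costa,villani};
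\item the exchange of a general Gaussian field for a linear one under a fractional power, as in Guerra's interpolation~\cite{guerra};
\item the $L^2$ (Bochner) method, in the form used in~\cite{cfm}.
\end{itemize}

We apply the lemma after enlarging the source by an artificial component that is correlated with the strong receiver's noise. This is in the spirit of the auxiliary variables of~\cite{rfz,tds}, and it is the only step that needs $\Delta\le N_s$. The calculation, given in Appendix~\ref{app:second}, yields
\begin{equation}\label{eq:second}
\cE\le-\frac{\phi^2}{1+\phi}\,\frac{\omega}{2D}+\left(\phi-\frac1{1+\phi}\right)\frac{\ell\theta}{2}.
\end{equation}

\subsection{The distortion region}

Add $\phi^2$ times \eqref{eq:first} to $1-\phi^2$ times \eqref{eq:second}. The terms in $\omega$ cancel, leaving
\[
\cE\le-(1-\phi)^2\,\frac{\ell\theta}2\le0 .
\]
Hence $D\ge d(N)$, and by continuity this extends to $\phi=0$ and $\phi=1$. The bound for any number of receivers follows.

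\begin{thm}\label{thm:outer}
Let $N_w\le2N_s$. For every $P$, every achievable tuple satisfies
\begin{equation}\label{eq:weighted}
\sum_j\lambda_jD_j\ \ge\ d\Big(\sum_j\lambda_jN_j\Big)\quad\text{for all probability vectors }\lambda .
\end{equation}
Equivalently, there is an $N\in[N_s,N_w]$ such that
\begin{equation}\label{eq:tangent}
D_j\ \ge\ d(N)\left(1-\alpha+\alpha\frac{N_j}{N}\right)\quad\text{for all }j .
\end{equation}
\end{thm}

\begin{IEEEproof}
Each point $(N_j,D_j)$ lies on or above the graph of $d$, by the point-to-point converse. So does the chord joining any two of these points. Indeed, the two-receiver bound applies to every pair with distinct noise variances, and replacing $P+N_j$ by $P+N_w$ only weakens it. The lower convex envelope $c$ of the points consists of such chords. Hence $c\ge d$ on $[N_s,N_w]$, which is the same as \eqref{eq:weighted}.

Let $N$ minimize the convex function $c-d$ on this interval. First-order optimality gives
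\[
D_j\ge c(N_j)\ge c(N)+d'(N)(N_j-N)\ge d(N)+d'(N)(N_j-N),
\]
which is \eqref{eq:tangent}. Conversely, \eqref{eq:tangent} implies \eqref{eq:weighted} because $d$ is concave.
\end{IEEEproof}

Theorems~\ref{thm:ach} and~\ref{thm:outer} together give our main result, of which Theorem~\ref{thm:intro} is a special case.

\begin{cor}\label{cor:region}
Let $N_w\le2N_s$, and let $\mathcal O(P)$ be the set of tuples satisfying \eqref{eq:weighted}. For all large $P$,
\[
(1-\varepsilon)^{-1}\mathcal O(P)\subseteq\mathcal D(P)\subseteq\mathcal O(P),
\qquad\varepsilon=2d(N_w)/\sigma_K^2=O(P^{-\alpha}).
\]
In particular, as $P\to\infty$, the normalized region $P^\alpha\mathcal D(P)/\bar\sigma^2$ converges to
\[
\bigcup_{N\in[N_s,N_w]}\Big\{(x_1,\dots,x_L):\ x_j\ge(1-\alpha)N^\alpha+\alpha N^{\alpha-1}N_j\ \text{ for all }j\Big\}.
\]
\end{cor}

\section{Specialization to two receivers and a memoryless source}\label{sec:special}

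Let $\sigma_1^2=\dots=\sigma_K^2=\sigma^2$, and let $D_j^*=\sigma^2(N_j/(P+N_j))^\alpha$ be the point-to-point optimum of receiver $j\in\{s,w\}$. By Corollary~\ref{cor:region}, for $N_w\le 2N_s$ the optimal trade-off at high SNR is the curve
\[
\frac{D_j}{D_j^*}\to\left(\frac N{N_j}\right)^{\alpha}\left(1-\alpha+\alpha\frac{N_j}N\right),\qquad N_s\le N\le N_w .
\]
We note some consequences.
\begin{itemize}
\item The limit exceeds one unless $N=N_j$. The two receivers therefore cannot both be optimal, even asymptotically. With matched bandwidths they can, also for colored sources~\cite{kz}.
\item The outer bound improves on the point-to-point bounds at moderate SNR. For $\alpha=1/2$ and $N_w=2N_s$, the case $\phi=1/2$ of \eqref{eq:chord} excludes $(D_s^*,D_w^*)$ whenever $P/N_s\ge13$.
\item Suppose the noise variance is unknown to the transmitter, and equals $N_j$ with probability $\lambda_j$. The least expected distortion is then asymptotic to the point-to-point optimum at the mean noise variance. This holds for any number of values within a factor of two.
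\item The converse uses the source only through $h(S)$ and the finiteness of its second moment. It holds for non-Gaussian sources with $\sigma^2$ replaced by the entropy power.
\end{itemize}

Finally, the factor of two is a feature of the problem and not only of our proof.

\begin{prop}\label{prop:sharp}
Let $N_w>2N_s$, and choose $\phi$ so that $N=(1-\phi)N_s+\phi N_w$ satisfies $N_s<N<N_w-N_s$. Then there is an $\eta>0$ such that, for all large $P$, some achievable pair has $(1-\phi)D_s+\phi D_w\le(1-\eta)\,d(N)$.
\end{prop}

The proof, in Appendix~\ref{app:sharp}, uses the dirty-paper coded private layer of~\cite{ppr}.

\section{Conclusion}

For receivers whose noise variances lie within a factor of two, we have determined the distortion region under bandwidth compression up to a factor that tends to one with the SNR. The result covers every compression ratio, every parallel Gaussian source, and any number of receivers. In this range a common digital layer superposed on an uncoded layer is asymptotically optimal, and no additional code structure can improve the leading term.

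Two cases remain open. One is the exact region at finite SNR, where our bounds differ by a relative amount $O(P^{-\alpha})$. The other is the case $N_w>2N_s$. There Proposition~\ref{prop:sharp} shows that private layers change the shape of the region, so a matching converse must take a different form from \eqref{eq:weighted}.

\appendices

\section{Proof of \eqref{eq:second}}\label{app:second}

Let $m=1/(1+\phi)$, so that $\nu=\phi$, and define
\[
\beta=\frac{m(N_s-\Delta)}{\Delta N},\qquad b=\frac N{N_s},\qquad\zeta=\frac{mN}{N_s}.
\]
We have $\beta\ge0$ because $\Delta\le N_s$. Substituting $N=N_s+\phi\Delta$ gives
\begin{equation}\label{eq:ident}
\beta b^2N_s+\zeta=\frac{mN}\Delta,\qquad\beta(b-1)^2N_s+\zeta+\phi\beta\Delta=1 .
\end{equation}
Let $Z_0\in\R^\ell$ be standard Gaussian and independent of everything else, and put
\[
U=\sqrt{D\beta}\,(X+bZ_s)+\sqrt{D\zeta}\,Z_0 .
\]
We apply Lemma~\ref{lem:main} to the source $\widetilde S=(S,U)\in\R^{k+\ell}$, with $t=\Delta$, $w=D$, and
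\[
\Gamma=\Big(G+m\big(\E[S|V]-G\big),\ \sqrt{D\beta}\,V\Big).
\]

\paragraph{The left side} Conditioning reduces entropy. Together with \eqref{eq:ident}, this gives
\begin{align*}
h(\widetilde S)&\ge h(S)+h(U|S,X)=h(S)+\tfrac\ell2\log(2\pi eDmN/\Delta),\\
h(\widetilde S|V)&\ge h(S|V)+h(U|S,X,Z_s)=h(S|V)+\tfrac\ell2\log(2\pi eDmN/N_s),\\
h(S|V)&=h(S)+h(V|S)-h(V)\ge h(S)+\tfrac\ell2\log(2\pi eN_s)-h(V).
\end{align*}
So the left side of \eqref{eq:main} is at least
\[
h(S)-m\,h(V)+\tfrac\ell2\big[m\log(2\pi e)+\log(2\pi eDmN)-(1-m)\log\Delta\big].
\]

\paragraph{The right side} Estimate $\Gamma$ from $Y$ by $(g(Y),\sqrt{D\beta}\,Y)$. By orthogonality,
\begin{align*}
\E\|\widetilde S-\Gamma\|^2&=kD_s+(1-m)^2\omega+\ell D\big(\beta(b-1)^2N_s+\zeta\big),\\
\mmse(\Gamma|Y)&\le m^2\omega+\gamma+\ell D\beta\Delta .
\end{align*}
Since $(1-m)^2+\phi m^2=\phi-m\phi^2$, equations \eqref{eq:D} and \eqref{eq:ident} give
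\[
\E\|\widetilde S-\Gamma\|^2+\phi\,\mmse(\Gamma|Y)\le(k+\ell)D-m\phi^2\omega .
\]
Also $m+(1-m)\theta=m(1+\phi\theta)$. So the right side of \eqref{eq:main} is at most
\[
\tfrac{k+\ell}2\log(2\pi eD)-\frac{m\phi^2\omega}{2D}+(1-m)\big[h(Y)-\tfrac\ell2\log(2\pi e\Delta)\big]+\tfrac\ell2\log\big(m(1+\phi\theta)\big).
\]

Comparing the two sides, we get
\[
\cE\le-\frac{m\phi^2\omega}{2D}-m\big(h(Y)-h(V)\big)+\frac\ell2\log(1+\phi\theta).
\]
By (F2), $h(Y)-h(V)\ge\ell\theta/2$. Since $\log(1+\phi\theta)\le\phi\theta$, this proves \eqref{eq:second}.

\section{Proof of Lemma~\ref{lem:main}}\label{app:lemma}

We maximize an entropy functional over all sources coupled to $V$ and to a noisy version of $V$. We then show that the maximum, suitably normalized, is concave along a path on which the weight of the term $\E\|S-\Gamma\|^2$ rises from zero while the noise grows without bound. The lemma compares the end of this path with the tangent at its start. We may assume $h(S|V)>-\infty$.

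\subsection{Reduction to finitely many values}

Let $V_i$ be finitely valued functions of $V$ that converge to $V$ almost surely and in $L^2$. Put $\Gamma_i=\E[\Gamma|V_i]$ and $Y_i=V_i+\sqrt tZ$. Then $h(S|V_i)\ge h(S|V)$. Approximating $\Gamma$ and $\E[\Gamma|Y]$ by bounded continuous functions shows that $\Gamma_i\to\Gamma$ in $L^2$ and that $\limsup\mmse(\Gamma_i|Y_i)\le\mmse(\Gamma|Y)$. Lower semicontinuity of relative entropy with respect to a Gaussian gives $\limsup h(Y_i)\le h(Y)$.

Let $\varphi_t$ be the density of $\sqrt tZ$. The densities $q_i$ of $Y_i$ and their gradients converge pointwise, and
\[
\|\nabla q_i(y)\|^2/q_i(y)\le t^{-2}\,\E\big[\|y-V_i\|^2\varphi_t(y-V_i)\big].
\]
The right side converges pointwise, and both it and its limit have integral $\ell/t$. By generalized dominated convergence, $J(Y_i)\to J(Y)$. It therefore suffices to treat $V$ with finitely many values $v$, each of positive probability.

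\subsection{A variational problem}

Let $Y_\tau=V+\sqrt\tau Z$. For $a,\tau>0$, let $W(a,\tau)$ be the maximum of
\begin{equation}\label{eq:functional}
m\,h(T,Y_\tau|V)+(1-m)\,h(T,Y_\tau)-\frac a2\,\E\|T-\Gamma\|^2
\end{equation}
over square-integrable $T\in\R^k$ jointly distributed with $(V,Y_\tau)$. We first construct the maximizer.

Fix $y$. Let $\mu_v=\Pr(V=v|Y_\tau=y)$ and $\kappa_v(s)=\exp(-a\|s-\Gamma_v\|^2/2m)$. For a vector $\chi=(\chi_v)$, put $\Xi(s)=\sum_v\mu_ve^{\chi_v}\kappa_v(s)$. The map
\[
\chi\mapsto\Big(-\log\int\kappa_v\,\Xi^{m-1}\,ds\Big)_v
\]
has a non-negative Jacobian with row sums $1-m$. It is thus a contraction in the maximum norm. Let $\chi$ be its fixed point. Given $(V,Y_\tau)=(v,y)$, let $T$ have density $e^{\chi_v}\kappa_v\Xi^{m-1}$. Given only $Y_\tau=y$, it then has density $\Xi^m$.

Write $x=(s,y)$. Let $p_v(x)$ be the density of $(T,Y_\tau)$ given $V=v$, let $\bar p$ be its unconditional density, and put $u_v=-\log p_v$ and $\bar u=-\log\bar p$. The powers of $\Xi$ cancel in the combination
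\begin{equation}\label{eq:EL}
\Lambda_v:=m\,u_v+(1-m)\,\bar u=\frac a2\|s-\Gamma_v\|^2+\psi_v(y),
\end{equation}
where $\psi_v$ does not depend on $s$. Entropy is at most cross-entropy, so \eqref{eq:functional} is at most $\E\psi_V(Y_\tau)$ for every competitor. Equality holds for our $T$, which is therefore the maximizer.

Next we check regularity. The function $\Xi$ lies between the smallest and the largest of the $e^{\chi_v}\kappa_v$. Hence, for bounded $\chi$,
\[
\kappa_v\Xi^{m-1}=\exp\big(-a\|s\|^2/2+O(1+\|s\|)\big)
\]
uniformly in $y$. It follows that the fixed point is bounded in $y$. The identity minus the Jacobian has an inverse of norm at most $1/m$. So the implicit function theorem shows that $\chi$ is smooth in $(a,\tau,y)$. Its derivatives, like those of $\log\mu_v$, grow at most polynomially in $y$, locally uniformly in $(a,\tau)$. Thus $p_v$ and $\bar p$ have Gaussian tails, and the derivatives of their logarithms grow polynomially. This justifies the differentiations and integrations by parts below.

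Let $\pi_v(x)$ be the posterior probability of $v$ given $x$, and let $\langle\cdot\rangle$ denote the average over $v$ under $\pi(x)$. Define
\[
f_v=\nabla\log\pi_v=\nabla\bar u-\nabla u_v,\qquad F=\langle ff^{\mathsf T}\rangle .
\]
Then $\langle f\rangle=0$, $\langle\nabla f\rangle=-F$, and
\begin{equation}\label{eq:grad}
\nabla u_v=\nabla\Lambda_v-(1-m)f_v,\qquad\nabla\bar u=\nabla\Lambda_v+mf_v .
\end{equation}
Let $f^s_v$ be the $s$-part of $f_v$. By \eqref{eq:EL} and \eqref{eq:grad}, $f_v^s-(a/m)\Gamma_v$ does not depend on $v$. So the $s$-rows of the symmetric matrix $\nabla f_v$ do not depend on $v$, and they equal those of $-F$. With $H=\langle\nabla^2\Lambda\rangle=\diag(aI_k,\langle\nabla^2\psi\rangle)$, we obtain
\begin{equation}\label{eq:hess}
\langle\nabla^2u\rangle=H+(1-m)F,\qquad\nabla^2\bar u=H-mF .
\end{equation}
Moreover, $\nabla^2u_v-\langle\nabla^2u\rangle$ vanishes outside the $yy$ block.

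\subsection{The second derivative}

Let $(a,\tau)$ depend smoothly on a parameter $r$, with $a$ affine in $r$. Primes denote derivatives in $r$. Put
\[
A=\diag\Big(-\frac{a'}{a^2}I_k,\ \tau'I_\ell\Big),\qquad
\cL=\frac12\tr(A\nabla^2),\qquad\Theta=\E\tr\nabla^2\psi_V(Y_\tau).
\]
The matrix $A$ need not be positive. Define $R$ by $p_v'=\cL p_v+R_vp_v$, so that $\bar p\,'=\cL\bar p+\langle R\rangle\bar p$. The density of $Y_\tau$ given $V$ solves the heat equation, and therefore $\E[R\,|V,Y_\tau]=0$.

Differentiate \eqref{eq:functional} twice at the maximizer. By \eqref{eq:EL}, the terms containing $p_v''$ add up to the average of $\int\psi_vp_v''$. This involves only the law of $(V,Y_\tau)$, and it equals $\E\cL^2\psi+\tau''\Theta/2$. Hence
\begin{align}
W''={}&-m\,\E\Big(\frac{\cL p_V}{p_V}+R\Big)^2-(1-m)\,\E\Big(\frac{\cL\bar p}{\bar p}+\langle R\rangle\Big)^2\notag\\
&-a'\,\E\Big[\|T-\Gamma\|^2\Big(\frac{\cL p_V}{p_V}+R\Big)\Big]+\E\cL^2\psi+\frac{\tau''\Theta}2 .\label{eq:W2}
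\end{align}

For a density $p=e^{-u}$ we have $\cL p/p=\frac12\nabla u^{\mathsf T}A\nabla u-\cL u$. Integration by parts gives $\E[e\,\cL p/p]=\E\cL e$ and $\E[\nabla u^{\mathsf T}A\nabla e]=2\E\cL e$ for smooth $e$ of polynomial growth. Taking $e=\cL p/p$ in the first identity and $e=\cL u$ in the second yields
\[
\E(\cL p/p)^2=\tfrac12\E\tr\big((A\nabla^2u)^2\big)+\E\cL^2u .
\]
We apply this to $p_v$ and to $\bar p$. The resulting terms in $\cL^2$ cancel $\E\cL^2\psi$ in \eqref{eq:W2}, because $\cL^2\Lambda_v=\cL^2\psi_v$.

For the terms linear in $R$, equations \eqref{eq:EL} and \eqref{eq:grad} give
\[
m\frac{\cL p_v}{p_v}+(1-m)\frac{\cL\bar p}{\bar p}
=-\frac{a'}2\|s-\Gamma_v\|^2+\frac{m(1-m)}2f_v^{\mathsf T}Af_v+(\text{a function of }v,y).
\]
The last term is orthogonal to $R$. The first cancels the $R$-term on the second line of \eqref{eq:W2}. Finally, $\cL\|s-\Gamma_v\|^2=-ka'/a^2$. Writing $Q(R)=m\E R^2+(1-m)\E\langle R\rangle^2$, we arrive at
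\begin{align*}
W''={}&k\Big(\frac{a'}a\Big)^2+\frac{\tau''\Theta}2-\frac12\E\Big[m\tr\big((A\nabla^2u_V)^2\big)+(1-m)\tr\big((A\nabla^2\bar u)^2\big)\Big]\\
&-m(1-m)\,\E[R\,f^{\mathsf T}Af]-Q(R).
\end{align*}
The fluctuation of $\nabla^2u_v$ over $v$ lies in the $yy$ block, on which $A$ is scalar. Replacing $\nabla^2u_v$ by $\langle\nabla^2u\rangle$ can therefore only decrease the expectation in square brackets. By \eqref{eq:hess}, that expectation is at least
\[
\E\tr\big((AH)^2\big)+m(1-m)\,\E\tr\big((AF)^2\big).
\]
By Cauchy--Schwarz, $\E\tr((AH)^2)\ge k(a'/a)^2+\tau'^2\Theta^2/\ell$. In the next subsection we prove that
\begin{equation}\label{eq:bochner}
-m(1-m)\,\E[R\,f^{\mathsf T}Af]\le Q(R)+\frac{m(1-m)}2\,\E\tr\big((AF)^2\big).
\end{equation}
With this, all terms involving $F$ and $R$ drop out, and
\begin{equation}\label{eq:concave}
W''\le\frac k2\Big(\frac{a'}a\Big)^2+\frac{\tau''\Theta}2-\frac{\tau'^2\Theta^2}{2\ell}.
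\end{equation}

\subsection{Proof of \eqref{eq:bochner}}

We prove \eqref{eq:bochner} conditionally on $Y_\tau=y$, for every square-integrable $R$ with $\E[R|V]=0$. In this subsection, expectations are conditional on $y$ and all derivatives are in $s$.

First let $R$ have the special form
\begin{equation}\label{eq:flux}
R_v=-\frac{\dv(p_v\xi_v)}{p_v},\qquad\xi_v=\nabla\eta_v-(1-m)\langle\nabla\eta\rangle,\qquad\eta_v\in C_c^\infty(\R^k).
\end{equation}
Put $\bar\xi=\langle\xi\rangle=m\langle\nabla\eta\rangle$, so that $\langle R\rangle=-\dv(\bar p\,\bar\xi)/\bar p$. For a density $p=e^{-u}$ and a smooth compactly supported field $\xi$, integration by parts gives the Bochner identity
\[
\E\big(\dv(p\xi)/p\big)^2=\E\big[\tr\big((\nabla\xi)^2\big)+\xi^{\mathsf T}\nabla^2u\,\xi\big].
\]
Let $F_s=\langle f^sf^{s\mathsf T}\rangle$. By \eqref{eq:hess}, the Hessians in $s$ of $u_v$ and $\bar u$ are $aI+(1-m)F_s$ and $aI-mF_s$. Dropping the non-negative terms proportional to $a$, we get
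\[
Q(R)\ge\E\Big[m\big\langle\tr((\nabla\xi)^2)\big\rangle+(1-m)\tr\big((\nabla\bar\xi)^2\big)
+m(1-m)\big\langle(\xi-\bar\xi)^{\mathsf T}F_s(\xi-\bar\xi)\big\rangle\Big].
\]

Let $C=\langle\nabla\xi\rangle$ and $B=\langle\xi f^{s\mathsf T}\rangle$. Differentiating $\bar\xi=\sum_v\pi_v\xi_v$ gives $\nabla\bar\xi=C+B$. The form of $\xi$ in \eqref{eq:flux} makes both of the following matrices symmetric:
\[
\nabla\xi_v-C=\nabla^2\eta_v-\langle\nabla^2\eta\rangle,\qquad
mC+(1-m)\nabla\bar\xi=m\langle\nabla^2\eta\rangle .
\]
Their squares therefore have non-negative trace. Consequently,
\begin{align*}
m\big\langle\tr((\nabla\xi)^2)\big\rangle+(1-m)\tr\big((\nabla\bar\xi)^2\big)
&\ge m\tr(C^2)+(1-m)\tr\big((\nabla\bar\xi)^2\big)\\
&=\tr\big((mC+(1-m)\nabla\bar\xi)^2\big)+m(1-m)\tr(B^2)\\
&\ge m(1-m)\tr(B^2).
\end{align*}

Now define two symmetric kernels on the values of $V$:
\[
\mathsf C(v,\tilde v)=f_v^{\mathsf T}Af_{\tilde v},\qquad
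\mathsf K(v,\tilde v)=\tfrac12\big[(\xi_v-\bar\xi)\cdot f^s_{\tilde v}+(\xi_{\tilde v}-\bar\xi)\cdot f^s_v\big].
\]
In $L^2(\pi\otimes\pi)$ we have
\[
\|\mathsf C\|^2=\tr\big((AF)^2\big),\qquad
2\|\mathsf K\|^2=\big\langle(\xi-\bar\xi)^{\mathsf T}F_s(\xi-\bar\xi)\big\rangle+\tr(B^2).
\]
So we have shown that $Q(R)\ge2m(1-m)\E\|\mathsf K\|^2$. On the other hand, $\partial f_{v,j}/\partial s_i=-F_{ij}$ for every coordinate $j$ of $x$. Hence
\[
-\E[R\,f^{\mathsf T}Af]=-\E\big[\xi\cdot\nabla(f^{\mathsf T}Af)\big]=2\,\E(\mathsf C,\mathsf K)
\le\E\big[\tfrac12\|\mathsf C\|^2+2\|\mathsf K\|^2\big].
\]
This proves \eqref{eq:bochner} for $R$ of the form \eqref{eq:flux}.

Both sides of \eqref{eq:bochner} are continuous in $R\in L^2$. It remains to show that the functions \eqref{eq:flux} are dense among those with $\E[R|V]=0$. Suppose that $e=(e_v)\in L^2$ has $\E[e|V]=0$ and is orthogonal to all of them. Then, in the sense of distributions,
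\[
\dv(\bar p\,\Pi\,\nabla e)=0,\qquad\Pi=\diag(\pi)-(1-m)\pi\pi^{\mathsf T},
\]
where $\Pi$ acts on the index $v$. This matrix is smooth and satisfies $m\diag(\pi)\preceq\Pi\preceq\diag(\pi)$. The system is thus elliptic, and $e$ is smooth. Test it against $\rho^2e$, where $\rho$ is a smooth cutoff. Cauchy--Schwarz gives
\[
m\,\E\big[\rho^2\|\nabla e\|^2\big]\le4\,\E\big[\|\nabla\rho\|^2e^2\big].
\]
Let $\rho\uparrow1$ with $\sup\|\nabla\rho\|\to0$. Then each $e_v$ is constant in $s$, and hence zero. This proves density, and with it \eqref{eq:bochner}.

\subsection{Integration along a path}

For $0<r<1$ take
\[
a=\frac rw,\qquad\tau=t+\frac{t_1r}{1-r},\qquad\text{where }t_1=\frac t{m+(1-m)\theta}.
\]
Whatever the value of $\Theta$, the last two terms of \eqref{eq:concave} add up to at most $\ell\tau''^2/(8\tau'^2)=\ell/(2(1-r)^2)$. Therefore
\[
\Phi(r)=W(a,\tau)-\frac k2\log\frac{2\pi}a+\frac\ell2\log(1-r)
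\]
is concave on $(0,1)$.

Put $h_m(\tau)=m\,h(Y_\tau|V)+(1-m)h(Y_\tau)$. We claim that
\begin{equation}\label{eq:sandwich}
-\frac a2\E\|\Gamma\|^2\le W(a,\tau)-\frac k2\log\frac{2\pi}a-h_m(\tau)\le\frac{\nu a}2\mmse(\Gamma|Y_\tau).
\end{equation}
For the lower bound, take $T\sim\mathcal N(0,I/a)$ independent of $(V,Y_\tau)$. For the upper bound, let $\widehat\Gamma=\E[\Gamma|Y_\tau]$. Apply (F1) with variance $1/a$ to $h(T|V,Y_\tau)$, centered at $\widehat\Gamma+(\Gamma-\widehat\Gamma)/m$, and to $h(T|Y_\tau)$, centered at $\widehat\Gamma$. Then use the identity
\[
m\big\|T-\widehat\Gamma-(\Gamma-\widehat\Gamma)/m\big\|^2+(1-m)\|T-\widehat\Gamma\|^2
=\|T-\Gamma\|^2+\nu\|\Gamma-\widehat\Gamma\|^2 .
\]

By (F2), the derivative of $h_m$ at $t$ is $\ell/(2t_1)$. So \eqref{eq:sandwich} shows that $\Phi(0+)=h_m(t)$, and that the right derivative of $\Phi$ at $0$ is at most $\nu\,\mmse(\Gamma|Y)/(2w)$. By concavity, for all $r\in(0,1)$,
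\begin{equation}\label{eq:upper}
\Phi(r)\le\frac\ell2\log(2\pi et)+(1-m)I(V;Y)+\frac{\nu\,\mmse(\Gamma|Y)}{2w}.
\end{equation}

Finally, take $T=S$ in \eqref{eq:functional}. Since $h(Y_\tau|S)\ge h(Y_\tau|S,V)=\frac\ell2\log(2\pi e\tau)$,
\[
W(a,\tau)\ge m\,h(S|V)+(1-m)h(S)+\frac\ell2\log(2\pi e\tau)-\frac a2\E\|S-\Gamma\|^2 .
\]
Insert this into \eqref{eq:upper} and let $r\to1$, so that $a\to1/w$ and $(1-r)\tau\to t_1$. The result is \eqref{eq:main}.

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

Fix $p>0$ and let $P_i=\sigma_i^2N/d(N)$ for $i\le M$. As $P\to\infty$, we have $P_i\to\infty$ and $P_i/P\to0$. On sub-channel $i$, give power $P-P_i$ to the common bits, $P_i-p$ to the uncoded component, and $p$ to dirty-paper coded refinement bits. By \cite[Theorem~4]{ppr}, the following distortions are achievable for large $P$.
\begin{itemize}
\item Component $i\le M$ has distortion $\sigma_i^2(p+N_j)/(P_i+N_j)$ at receiver $j\in\{s,w\}$.
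\item Each other component has distortion $D_0$ at the weak receiver, where $D_0$ gives equality in \eqref{eq:rate}. At the strong receiver it has distortion $D_0(1+p/N_s)^{-\alpha/(1-\alpha)}$.
\end{itemize}
Equality in \eqref{eq:rate} implies $D_0/d(N)\to1$. Hence
\[
\frac{(1-\phi)D_s+\phi D_w}{d(N)}\to
\alpha\Big(1+\frac pN\Big)+(1-\alpha)\Big[\phi+(1-\phi)\Big(1+\frac p{N_s}\Big)^{-\alpha/(1-\alpha)}\Big].
\]
The limit equals $1$ at $p=0$. Its derivative there is
\[
\alpha\Big(\frac1N-\frac{1-\phi}{N_s}\Big)=\frac{\alpha\phi\,\big(N-(N_w-N_s)\big)}{NN_s}<0 .
\]
Any sufficiently small $p>0$ therefore proves the proposition.

\end{document}
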